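\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\spm}{\mathsf s_{\{\pm1\}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{On Weighted Zero-sum Sequences of Prescribed Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group of exponent $n>1$ and let $A$ be a nonempty set of integers. Write $\mathsf s_A(G)$ for the least $m$ such that among any $m$ terms from $G$ there are $n$ terms that sum to zero after being multiplied by suitable weights from $A$. We give short, self-contained proofs of the two main theorems of Adhikari, Grynkiewicz and Sun on this constant.

When $G$ is a $p$-group, their bound follows from expanding one product in a group algebra in two ways.

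When $A=\{\pm1\}$, $n$ is even and the rank $r$ is fixed, they showed that $\spm(G)=n+\log_2|G|+O(\log_2\log_2|G|)$, using theorems on $L$-intersecting set systems. We use only the pigeonhole principle, the orthogonality of characters and H\"older's inequality, and we obtain the stronger estimate
$$\spm(G)\le n+\lfloor\log_2|G|\rfloor+2r+2$$
for all large $n$. Thus the error term is in fact bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\cong\Z_{n_1}\oplus\cdots\oplus\Z_{n_r}$, with $1<n_1|\cdots|n_r$, be an additive abelian group of rank $r$ and exponent $\exp(G)=n_r$. Given a nonempty set $A\subseteq\Z$, we call $\{g_i\}_{i=1}^l$ an \emph{$A$-weighted zero-sum sequence} if $a_1g_1+\cdots+a_lg_l=0$ for some $a_1,\ldots,a_l\in A$. Two constants will concern us.

\begin{itemize}
\item $\mathsf D_A(G)$ is the least length that forces a sequence over $G$ to have a nonempty $A$-weighted zero-sum subsequence.
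\item $\mathsf s_A(G)$ is the least length that forces it to have one with exactly $\exp(G)$ terms.
\end{itemize}

For $A=\{1\}$ these are the Davenport constant $\mathsf D(G)$ and the Erd\H os--Ginzburg--Ziv constant. Put $\mathsf d^*(G)=\sum_{t=1}^r(n_t-1)$. For $p$-groups, Olson \cite{Olson} proved that $\mathsf D(G)=\mathsf d^*(G)+1$, and Thangadurai \cite{Thanga} proved that $\mathsf D_A(G)\le\lceil\mathsf D(G)/|A|\rceil$ when the weights are distinct and nonzero modulo $p$.

Adhikari, Grynkiewicz and Sun \cite{AGS} established two main theorems on $\mathsf s_A(G)$, and the purpose of this paper is to prove both more simply. The first is \cite[Theorem 1.1]{AGS}. We omit their hypothesis that $A$ contain no multiple of $p$, since our proof does not need it.

\begin{Theorem}\label{thm-p}
Let $G$ be a nontrivial finite abelian $p$-group of rank $r$, and let $A$ be a nonempty set of positive integers that are pairwise incongruent modulo $p$. For every integer $k\ge1$, a sequence over $G$ with at least $p^k-1+\lceil(\mathsf d^*(G)+1)/|A|\rceil$ terms has a nonempty $A$-weighted zero-sum subsequence of length a multiple of $p^k$. If moreover $|A|(\exp(G)-1)\ge\mathsf d^*(G)$, as is the case when $|A|\ge r$, then
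$$\mathsf s_A(G)\le\exp(G)-1+\left\lceil\frac{\mathsf D(G)}{|A|}\right\rceil.$$
\end{Theorem}

The proof in \cite{AGS} runs the argument of the Combinatorial Nullstellensatz over the $p$-adic integers. Clark, Forrow and Schmitt \cite{CFS} later derived a counting refinement from their restricted variable form of Warning's second theorem, which rests on the Alon--F\"uredi theorem and the Schanuel--Brink operator. We return instead to the group algebra method of Olson and Thangadurai (see also \cite{TZ}), adding one variable to record the length of a subsequence.

\medskip

The second and harder theorem of \cite{AGS} concerns $A=\{\pm1\}$. It is known that $\spm(\Z_n)=n+\lfloor\log_2n\rfloor$ \cite{ACFKP} and that $\spm(\Z_n^2)=2n-1$ for odd $n$ \cite{ABPP}. The groups $\Z_2\oplus\Z_{2n}$ are treated in \cite{MORS}. For all groups of even exponent, \cite[Theorem 1.2]{AGS} is part (ii) of the next result. Part (i) is stronger and, to our knowledge, new.

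\begin{Theorem}\label{thm-pm}
For every integer $r\ge1$ there are constants $n_0$ and $C_r$, depending only on $r$, such that the following hold for every finite abelian group $G$ of rank $r$ and even exponent.
\begin{itemize}
\item[(i)] If $\exp(G)\ge n_0$, then $\spm(G)\le\exp(G)+\lfloor\log_2|G|\rfloor+2r+2$.
\item[(ii)] In all cases, $\spm(G)\le\exp(G)+\log_2|G|+C_r\log_2\log_2|G|$.
\end{itemize}
\end{Theorem}

The bound in (i) exceeds the true value by at most $3r+1$, as the following construction from \cite[Theorem 1.3]{AGS} shows.

\medskip
\noindent{\it Example}. Let $e_1,\ldots,e_r$ be a basis of $G$ with $e_t$ of order $n_t$. Take $\exp(G)-1$ zeros, together with the terms $2^je_t$ for $1\le t\le r$ and $0\le j<\lfloor\log_2n_t\rfloor$. A nonempty signed sum of distinct powers $2^j$ with $0\le j<\lfloor\log_2n_t\rfloor$ is a nonzero integer of absolute value less than $n_t$. So a $\{\pm1\}$-weighted zero-sum subsequence can use only the zeros, whence
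$$\spm(G)\ge\exp(G)+\sum_{t=1}^r\lfloor\log_2n_t\rfloor\ge\exp(G)+\lfloor\log_2|G|\rfloor-(r-1).$$
Together with Theorem \ref{thm-pm}(i), this gives
$$\spm(G)=\exp(G)+\log_2|G|+O(1)$$
for groups of even exponent and fixed rank.

\medskip

The proof of (ii) in \cite{AGS} adjusts the length of a zero-sum subsequence in steps of $m=2^{r+1}$. It therefore needs three kinds of pieces: of length $m$, of length congruent to $\exp(G)$ modulo $m$, and of length divisible by $m$. The first two come from the Ray-Chaudhuri--Wilson theorem. The third, which is the source of the $\log_2\log_2|G|$ term, comes from a prime power version of the Frankl--Wilson inequality and an estimate for sums of binomial coefficients.

We also keep short zero-sum subsequences in reserve, an idea present in Step 4 of that proof. The difference is that we reserve one of \emph{every} even length in an interval, which a moment argument of Ruzsa \cite{Ruzsa} allows us to do. We can then overshoot the desired length and correct the excess by deleting a single reserved piece. No congruence other than parity has to be controlled, and no extremal set theory is needed.

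Theorem \ref{thm-p} is proved in Section 2. Section 3 fixes notation, Section 4 contains the two lemmas needed for Theorem \ref{thm-pm}, and Section 5 completes its proof. Apart from Olson's formula, which serves only to rewrite $\mathsf d^*(G)+1$ as $\mathsf D(G)$, none of the cited results is assumed.

\section{Proof of Theorem \ref{thm-p}}

The weights enter only through the following consequence of interpolation.

\begin{Lemma}\label{lem-w}
For $A$ as in Theorem \ref{thm-p}, there is a polynomial $w(x)=\sum_{a\in A}\lambda_ax^a\in\F_p[x]$ such that $(x-1)^{|A|}$ divides $1-w(x)$.
\end{Lemma}

\begin{proof}
The elements of $A$ are distinct in $\F_p$. So Lagrange interpolation gives $\lambda_a\in\F_p$ with $\sum_{a\in A}\lambda_af(a)=f(0)$ for every $f\in\F_p[t]$ of degree less than $|A|$. For $0\le j<|A|\le p$, the number $j!$ is invertible modulo $p$, so we may take $f(t)=\binom tj$. Thus $\sum_a\lambda_a\binom aj$ is $1$ for $j=0$ and $0$ for $0<j<|A|$. This sum is the coefficient of $(x-1)^j$ in the expansion of $w(x)$ in powers of $x-1$.
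\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-p}]
Put $q=p^k$, $h=\lceil(\mathsf d^*(G)+1)/|A|\rceil$ and $N=q-1+h$, and let $g_1,\ldots,g_N\in G$. We work in
$$R=\F_p[x_1,\ldots,x_r,y]/(x_1^{n_1}-1,\ldots,x_r^{n_r}-1,\,y^q-1).$$
For $g=(b_1,\ldots,b_r)\in G$, write $X^g=x_1^{b_1}\cdots x_r^{b_r}$. The monomials $X^gy^j$ with $g\in G$ and $0\le j<q$ form a basis of $R$.

In characteristic $p$ we have $(1-y)^q=0$ and $(x_t-1)^{n_t}=0$. Hence the ideal $I=(x_1-1,\ldots,x_r-1)$ satisfies $I^{\mathsf d^*(G)+1}=0$. Since $X^{g_i}-1\in I$, Lemma \ref{lem-w} shows that $u_i=1-w(X^{g_i})$ lies in $I^{|A|}$, so any product of $h$ of the $u_i$ is zero. Therefore
$$\prod_{i=1}^N\bigl(1-y\,w(X^{g_i})\bigr)=\prod_{i=1}^N\bigl((1-y)+yu_i\bigr)=0,$$
because each term in the expansion of the second product has at least $q$ factors $1-y$ or at least $h$ factors $yu_i$. Expanding the first product instead gives
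$$\sum_{J\subseteq\{1,\ldots,N\}}\ \sum_{(a_i)\in A^J}\Bigl(\prod_{i\in J}(-\lambda_{a_i})\Bigr)X^{\sum_{i\in J}a_ig_i}\,y^{|J|}=0.$$
The set $J=\emptyset$ contributes $1$, which must be cancelled. So there are a nonempty $J$ and weights $a_i\in A$ with $\sum_{i\in J}a_ig_i=0$ and $q\mid|J|$.

For the last assertion, take $q=\exp(G)$. Then $\mathsf d^*(G)+1\le|A|(q-1)+1\le|A|q$, so $h\le q$ and $N<2q$. This forces $|J|=q$.
\end{proof}

\section{Notation and Terminology}

From now on $G$ is any finite abelian group, and $[a,b]$ is the set of integers from $a$ to $b$. We write sequences multiplicatively, $S=g_1\cdot\ldots\cdot g_N$, and $\Fc(G)$ is the set of all of them, including the empty one. The length of $S$ is $|S|$. Subsequences are \emph{disjoint} if they use disjoint sets of indices, and $T^{-1}S$ is what remains of $S$ once a subsequence $T$ is deleted.

A \emph{block} is a $\{\pm1\}$-weighted zero-sum sequence of even length, possibly empty. Signs may be chosen separately on disjoint subsequences, so a product of disjoint blocks is a block.

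\section{Plus-Minus Weighted Zero-Sums: Finding Blocks}

The first lemma is the usual pigeonhole argument; compare \cite[Theorem 4.1(iii)]{AGS}.

\begin{Lemma}\label{lem-some}
Every $S\in\Fc(G)$ with $|S|\ge\lfloor\log_2|G|\rfloor+2$ contains a nonempty block.
\end{Lemma}

\begin{proof}
Let $S=g_1\cdot\ldots\cdot g_N$. There are $2^{N-1}>|G|$ subsets of $[1,N]$ of even size, so two of them, $I\ne J$, satisfy $\sum_{i\in I}g_i=\sum_{i\in J}g_i$. Then $\sum_{i\in I\setminus J}g_i-\sum_{i\in J\setminus I}g_i=0$, and this relation involves $|I|+|J|-2|I\cap J|>0$ terms, an even number.
\end{proof}

The second lemma prescribes the length. Its proof adapts the argument by which Ruzsa \cite{Ruzsa} bounded sets of integers having no solution of $x_1+\cdots+x_h=y_1+\cdots+y_h$ in distinct elements; see \cite{SS} for the history of that problem. For $G=\Z_2^d$ and fixed length, a bound of the same order is due to Sidorenko \cite{Sid}.

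\begin{Lemma}\label{lem-exact}
Let $j\ge2$ be even. Every $S\in\Fc(G)$ with $|S|>\binom j2|G|^{2/j}$ contains a block of length exactly $j$.
\end{Lemma}

\begin{proof}
Suppose that $S=g_1\cdot\ldots\cdot g_N$, with $N\ge1$, contains no such block. Let $\E$ denote the average over all characters $\chi$ of $G$, and put
$$c_i(\chi)=\tfrac12\bigl(\chi(g_i)+\chi(-g_i)\bigr),\qquad F=c_1+\cdots+c_N.$$
These functions are real and $|c_i|\le1$. By orthogonality, for any $i_1,\ldots,i_j\in[1,N]$,
$$\E(c_{i_1}\cdots c_{i_j})=2^{-j}\,\bigl|\{\varepsilon\in\{\pm1\}^j:\ \varepsilon_1g_{i_1}+\cdots+\varepsilon_jg_{i_j}=0\}\bigr|.$$
This number is always nonnegative, and by assumption it is zero unless two of the indices coincide. Summing over the $\binom j2$ pairs of positions where this can happen, we get
$$\E F^j\le\binom j2\,\E\Bigl(F^{j-2}\sum_{i=1}^Nc_i^2\Bigr)\le\binom j2N\,\E F^{j-2}\le\binom j2N\,(\E F^j)^{1-2/j}.$$
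The last two steps use that $j$ is even, and the last is H\"older's inequality. On the other hand, $F^j\ge0$ and $F=N$ at the trivial character, so $\E F^j\ge N^j/|G|>0$. Hence
$$N^2|G|^{-2/j}\le(\E F^j)^{2/j}\le\binom j2N,$$
that is, $N\le\binom j2|G|^{2/j}$.
\end{proof}

\section{Plus-Minus Weighted Zero-Sums: Long Blocks and the Asymptotic Bound}

In the next statement, $n$ need not be the exponent of $G$.

\begin{Theorem}\label{thm-long}
Let $n$ and $k$ be positive even integers, put $M=k+\lfloor\log_2|G|\rfloor$, and suppose that
\begin{equation}\label{cond}
n\ge M^2|G|^{2/k}.
\end{equation}
Then every $S\in\Fc(G)$ of length $n+M$ contains a block of length $n$.
\end{Theorem}

\begin{proof}
\textbf{Step 1:} $S$ contains disjoint blocks $T_j$ with $|T_j|=j$, one for each even $j\in[k,M]$.

We choose them one at a time. There are at most $M/2$ of them, each of length at most $M$. So, by \eqref{cond}, the number of unused terms when we come to $T_j$ is at least
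$$n+M-\frac{M^2}2>\frac{M^2}2|G|^{2/k}\ge\binom j2|G|^{2/j},$$
and Lemma \ref{lem-exact} supplies $T_j$.

\medskip

\textbf{Step 2:} $S$ contains a block of length $n$.

Let $U$ be a longest block of $S$ that is disjoint from all the $T_j$, and put $T=U\prod_jT_j$. By the choice of $U$, the sequence $T^{-1}S$ contains no nonempty block. Lemma \ref{lem-some} then gives $|T^{-1}S|\le\lfloor\log_2|G|\rfloor+1$, so that
$$k-1\le|T|-n\le M.$$
As $|T|$, $n$ and $k$ are even, the excess $e=|T|-n$ is an even number in $[k,M]$. Thus $T_e$ is one of the blocks from Step 1, and
$$U\prod_{j\ne e}T_j$$
is a block of length $|T|-e=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pm}]
Let $n=\exp(G)$ and $k=2r+2$. Since $|G|\le n^r$, we have
$$M^2|G|^{2/k}\le(2r+2+r\log_2n)^2\,n^{r/(r+1)}.$$
The right side is at most $n$ for all $n\ge n_0$, where $n_0$ depends only on $r$. For such $n$, Theorem \ref{thm-long} gives $\spm(G)\le n+M$, which is (i).

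For (ii), note that any $(n-1)|G|+1$ terms include $n$ equal ones, whose sum is zero. If $|G|=2$, this gives $\spm(G)\le3=n+\log_2|G|$, as required. Otherwise $|G|\ge4$, so $\log_2\log_2|G|\ge1$. If $n<n_0$, then $\spm(G)\le n|G|\le n_0^{r+1}$, and if $n\ge n_0$, then (i) applies. Hence (ii) holds with $C_r=\max\{2r+2,\,n_0^{r+1}\}$.
\end{proof}

\end{document}
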